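\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{main}{Main Theorem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\NE}{\overline{\rm NE}}
\newcommand{\tX}{\widetilde{X}}
\newcommand{\tY}{\widetilde{Y}}
\newcommand{\tE}{\widetilde{E}}
\newcommand{\tH}{\widetilde{H}}
\newcommand{\dra}{\dashrightarrow}

\begin{document}
\title[Weak $\bQ$-Fano threefolds of Picard rank two]{A short proof of the volume bounds for weak $\bQ$-Fano threefolds of Picard rank two}
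\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Lai's bounds for the anticanonical volume of a weak $\bQ$-Fano threefold of Picard rank two, including the characterization of $\bP_{\bP^2}(\cO\oplus\cO(3))$ by the volume $72$. The main step is to apply adjunction to a crepant exceptional divisor on an index one cover, where the divisors involved become Cartier. In Lai's exceptional case, the same step lowers the bound $81$ to the optimal value $243/4$.
\end{abstract}
\maketitle

\section{Introduction}
The ground field is algebraically closed of characteristic zero, and our terminology for singularities is that of \cite{KM}. We study the anticanonical volume $-K_X^3$ in the following class.

\begin{definition}
A normal projective threefold $X$ is weak $\bQ$-Fano if it is $\bQ$-factorial and terminal, and $-K_X$ is nef and big.
\end{definition}

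The optimal upper bound for the volume was found in stages.

\begin{theorem}\label{known}
Let $X$ be a projective threefold with canonical singularities and with $-K_X$ nef and big.
\begin{enumerate}[$(i)$]
\item If $X$ is weak $\bQ$-Fano and $\rho(X)=1$, then $-K_X^3\leq64$ \cite{Nam,Pr2}.
\item One has $-K_X^3\leq72$ if $X$ is Gorenstein \cite{Pr1}, if $X$ is $\bQ$-factorial with $\rho(X)=1$ \cite{JLL}, and in fact always \cite{JZZ}.
\end{enumerate}
\end{theorem}

Before \cite{JLL,JZZ}, Lai \cite{Lai} treated weak $\bQ$-Fano threefolds with $\rho(X)=2$. Each of the two extremal rays of such an $X$ starts a two-ray game, recalled in Section \ref{games}, and his theorem concerns two outcomes:
\begin{enumerate}
\item[({\bf I})] the games end in Mori fibre spaces $X_l\to Z_l$ and $X_r\to Z_r$;
\item[({\bf II})] one game ends in a Mori fibre space $X_l\to Z_l$, and the other is a $K$-trivial contraction $\varphi_r:X\to Y_r$ of a divisor $E$.
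\end{enumerate}
We prove his theorem in a sharper form.

\begin{main}
Let $X$ be a weak $\bQ$-Fano threefold with $\rho(X)=2$.
\begin{enumerate}
\item[$({\bf I})$] In the first case, $-K_X^3\leq54$.
\item[$({\bf II})$] In the second case, either $-K_X^3\leq54$, or $\varphi_r(E)$ is a point and one of the following holds:
\begin{enumerate}[$(a)$]
\item $\dim Z_l=2$, $X\cong\bP_{\bP^2}(\cO\oplus\cO(3))$ and $-K_X^3=72$;
\item $\dim Z_l=1$ and $-K_X^3\leq243/4$.
\end{enumerate}
\end{enumerate}
\end{main}

In Case ({\bf II}), the statement in \cite{Lai} is that $-K_X^3\leq81$ if $\dim Z_l=1$ and $\varphi_r(E)$ is a point, and that otherwise $-K_X^3\leq72$, with equality only for the bundle in $(a)$. Lai and Lee \cite{LL} later replaced $81$ by $72$ through a further, partly toric, study of the flips in the game.

\begin{remark}\label{third}
The only other outcome is that some game ends in a $K$-negative divisorial contraction. Its target $V$ is weak $\bQ$-Fano with $\rho(V)=1$, and $H^0(X,-mK_X)\subseteq H^0(V,-mK_V)$ for all $m>0$. Thus $-K_X^3\leq64$ by Theorem \ref{known}$(i)$, as observed in \cite[Section 3]{Lai}. It follows that $\bP_{\bP^2}(\cO\oplus\cO(3))$ is the only weak $\bQ$-Fano threefold of Picard rank two with volume greater than $64$. We use Theorem \ref{known} nowhere else.
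\end{remark}

The framework of our proof is Lai's. One writes $-K_X$ in a basis supplied by the two games and bounds the coefficients by curves of small degree. In Case ({\bf II}) this reads $-K_X\equiv aH+bE$, where $H$ comes from $Z_l$, and adjunction on $E$ is used to show $a\leq3b$. The constants $9$ and $12$ below and the final computation in Case ({\bf I}) are also his.

The difficulty is that $H$ need not be Cartier along $E$, so its degree on a curve in $E$ might be a small fraction; compare \cite[Lemma 5.2 and Remark 5.3]{Lai}. However, if $\varphi_r(E)$ is a point, then $K_X$ is torsion on a whole neighbourhood of $E$, and a single cyclic cover makes $H$ and $E$ Cartier. On this cover, adjunction shows that either $a\leq2b$, or $a=3b$ and the preimage of $E$ is a plane (Lemma \ref{key}). This simplifies the rest of the argument in three ways.
\begin{itemize}
\item Any Weil divisor $H$ will do, so the singularities of the base of a conic bundle play no role. We do not need the theorem of Mori and Prokhorov \cite{MP} that they are Du Val, on which both \cite{Lai} and \cite{JZZ} rely, nor any study of the discriminant curve.
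\item Curves in $E$ do not have to be followed through the flips.
\item The case of equality starts from a known plane, and the exceptional case needs just one application of the Hodge index theorem.
\end{itemize}
The bound $72$ in Case ({\bf II}) can also be obtained by applying \cite{JLL} to $Y_r$. That route goes through foliations, a Kawamata--Miyaoka type inequality and Reid's Riemann--Roch formula, none of which is used here. Treating an exceptional divisor as a Gorenstein del Pezzo surface is an idea from the classification of $K$-negative contractions by Mori \cite{Mo} and Cutkosky \cite{Cut}.

Section \ref{aux} contains two standard lemmas, and Section \ref{games} sets up the games. Cases ({\bf I}) and ({\bf II}) are bounded in Sections \ref{I} and \ref{II}. Section \ref{opt} deals with volumes above $54$ and shows that the bounds are attained.

\section{Auxiliary results}\label{aux}
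We use the basic theorems of the minimal model program as in \cite{KM}. Recall that terminal threefolds are Cohen--Macaulay and have isolated singularities. Weil divisors always have integer coefficients.

\begin{lemma}[{\cite[Lemma 5.1]{Ka}}]\label{cartier}
On a terminal threefold whose canonical divisor is Cartier, every $\bQ$-Cartier Weil divisor is Cartier.
\end{lemma}

The second lemma will be applied both to the base of a conic bundle and to the exceptional divisor; compare \cite[Lemma 5.1]{Lai}.

\begin{lemma}\label{surface}
Let $S$ be a normal projective surface and $\Delta\geq0$ a Weil divisor such that $N=-(K_S+\Delta)$ is $\bQ$-Cartier and ample. Unless $(S,\Delta)\cong(\bP^2,0)$, there is a curve $C\subset S$ with $N\cdot C\leq2$.
\end{lemma}
\begin{proof}
If $S\cong\bP^2$ and $\Delta\neq0$, take a line. Suppose that $S\not\cong\bP^2$, and let $\mu:S'\to S$ be the minimal resolution. Then $-K_{S'}=\mu^*N+\Delta'$ with $\Delta'\geq0$, so $\kappa(S')=-\infty$. As $S'\not\cong\bP^2$, it maps to a curve with general fibre $C'\cong\bP^1$. We have $\mu^*N\cdot C'\leq-K_{S'}\cdot C'=2$, and we take $C=\mu(C')$.
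\end{proof}

\section{Running two-ray games}\label{games}
From now on $X$ is a weak $\bQ$-Fano threefold with $\rho(X)=2$, and $A=-K_X$. For large and divisible $m$, the system $|mA|$ is free and defines a birational morphism.

\subsection{Construction}
We recall the standard construction; see \cite[Section 2]{Co} or \cite[Section 3]{Lai}. Contract one of the two extremal rays of $\NE(X)$. If the contraction is small, flip or flop it and continue with the other ray of the new model. This stops at a divisorial contraction or a Mori fibre space. The models before the last contraction are $\bQ$-factorial, terminal and isomorphic to $X$ in codimension one.

In the plane $N^1(X)_\bR$, each flip or flop passes from one nef cone to the adjacent one. The two games thus move away from the nef cone of $X$ in opposite directions, inside the pseudo-effective cone. In Case ({\bf I}), the pull-backs of ample classes from $Z_l$ and $Z_r$ therefore span the two edges of that cone, and form a basis of $N^1(X)_\bR$.

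Since $A$ is nef on $X$ and nonzero, a $K$-trivial step can only be the first step of a game, and occurs in at most one game. So either Remark \ref{third} applies, or we are in Case ({\bf I}) or ({\bf II}). In Case ({\bf II}), $\varphi_r$ is defined by $|mA|$ and $K_X=\varphi_r^*K_{Y_r}$. Its exceptional locus is the prime divisor $E$, and $-E$ is $\varphi_r$-ample.

\subsection{Notation}
Let $X\dra X'\stackrel{f}{\to}Z$ be a game ending in a Mori fibre space. We write $D'$ for the transform on $X'$ of a divisor $D$ on $X$. The two models share a smooth open subset $U$ whose complement in each has dimension at most one. The base $Z$ is $\bQ$-factorial with $\rho(Z)=1$ by \cite[Proposition 3.36]{KM}, and a general fibre $F$ of $f$ is $\bP^1$ or a smooth del Pezzo surface. Put
\[
(d,v)=\begin{cases}(3,9)&\text{if }F\cong\bP^2,\\ (2,12)&\text{if }Z\cong\bP^2,\\ (2,8)&\text{otherwise.}\end{cases}
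\]
Define a curve $\ell\subseteq F$ as follows. It is $F$ itself if $F\cong\bP^1$, a general line if $F\cong\bP^2$, and a general fibre of a ruling $F\to\bP^1$ otherwise. The set $F\setminus U$ is empty if $F$ is a curve and finite if $F$ is a surface. Hence $\ell\subset U$, and we regard $\ell$ as a curve in the smooth locus of $X$. Such curves sweep out a dense subset of $X$, so
\begin{equation}\label{ell}
A\cdot\ell=d,\qquad D\cdot\ell\in\bZ_{\geq0}\ \text{ for every Weil divisor }D\geq0.
\end{equation}

\section{Proof of Main Theorem: Case ({\bf I})}\label{I}
The following lemma serves in both cases.

\begin{lemma}\label{H}
There is a Weil divisor $H\geq0$ on $X$ such that $H'$ is the pull-back of an ample divisor on $Z$, and
\[
H\cdot\ell=0,\qquad 0<A^2\cdot H\leq v.
\]
One can take $H'=F$ if $\dim Z=1$, and $H'=f^*(\mathrm{line})$ if $Z\cong\bP^2$.
\end{lemma}
\begin{proof}
Let $T'=F$ if $\dim Z=1$. If $\dim Z=2$, let $T'=f^*B$ for a general very ample curve $B\subset Z$. Then $T'$ is nef, and by Bertini's theorem it is a smooth surface in the smooth locus of $X'$. We claim that its transform $T$ on $X$ satisfies
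\begin{equation}\label{compare}
0<A^2\cdot T\leq K_{X'}^2\cdot T'.
\end{equation}
The first inequality holds because $T$ moves, and so is not contracted by $|mA|$. For the second, take general $M_1,M_2\in|mA|$. As $|mA|$ is free, the curve $\gamma=M_1\cap M_2$ lies in $U$. The divisors $M_1',M_2'\in|-mK_{X'}|$ have no common component, so $M_1'\cdot M_2'$ is the sum of $\gamma$ and an effective $1$-cycle. Hence $m^2A^2\cdot T=\gamma\cdot T'\leq m^2K_{X'}^2\cdot T'$.

If $\dim Z=1$, then $K_{X'}^2\cdot T'=K_F^2\leq v$, and we take $H=T$.

If $\dim Z=2$, then $T'\to B$ has general fibre $\ell\cong\bP^1$, so
\[
K_{T'}^2\leq8(1-g(B))=-4(K_Z+B)\cdot B.
\]
By adjunction $K_{X'}|_{T'}\equiv K_{T'}-(B^2)\ell$, and \eqref{compare} gives
\[
0<A^2\cdot T\leq K_{T'}^2+4B^2\leq-4K_Z\cdot B.
\]
Since $\rho(Z)=1$, it follows that $-K_Z$ is ample. By proportionality, it also follows that $0<A^2\cdot H\leq-4K_Z\cdot C$ whenever $H'=f^*C$ for a curve $C\subset Z$. Take for $C$ a line if $Z\cong\bP^2$, and otherwise a curve with $-K_Z\cdot C\leq2$, given by Lemma \ref{surface}. Then $A^2\cdot H\leq v$.

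Finally, $f^*C$ has integer coefficients, because $C$ is Cartier outside a finite set and $f$ maps no divisor to a point. Indeed, such a divisor would be disjoint from $T'$. Being trivial on $\ell$, it would also be numerically a positive multiple of $T'$, which contradicts $T'^2\equiv(B^2)\ell\not\equiv0$.
\end{proof}

\begin{proof}[Proof of Main Theorem in Case $({\bf I})$]
Attach the subscripts $l$ and $r$ to the data of the two games, and write $A\equiv a_lH_l+a_rH_r$. Intersecting with $\ell_r$ gives $d_r=a_l(H_l\cdot\ell_r)$, so $0<a_l\leq d_r$ by \eqref{ell}. Likewise $0<a_r\leq d_l$. Therefore
\[
A^3=a_lA^2\cdot H_l+a_rA^2\cdot H_r\leq d_rv_l+d_lv_r.
\]
According as two, one or none of $d_l,d_r$ equal $3$, this is at most $27+27$, $36+18$ or $24+24$. Thus $A^3\leq54$.
\end{proof}

\section{Proof of Main Theorem: Case ({\bf II})}\label{II}
Write $\varphi:X\to Y$ for $\varphi_r$, and drop the subscript $l$ from the data of the other game. Take $H$ as in Lemma \ref{H}. Since $A^2\cdot E=0<A^2\cdot H$, the classes $H$ and $E$ are independent, and we write
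\[
A\equiv aH+bE.
\]
Intersecting with $A^2$ and with $\ell$ gives
\begin{equation}\label{ab}
A^3=a\,(A^2\cdot H),\qquad d=b\,(E\cdot\ell).
\end{equation}
In particular $a,b>0$, and $E\cdot\ell$ is a positive integer. It remains to bound $a/b$.

\begin{lemma}\label{key}
Suppose that $a>2b$. Then $a=3b$ and $\varphi(E)$ is a point. Moreover, there is a finite cover $\pi:\tX\to X^\circ$ of an open neighbourhood of $E$ such that $\tE=\pi^*E$ and $\tH=\pi^*H$ are Cartier, and
\[
\tE\cong\bP^2,\qquad \cO_{\tE}(\tE)\cong\cO(-3),\qquad \cO_{\tE}(\tH)\cong\cO(1).
\]
\end{lemma}
\begin{proof}
Every curve $\Gamma$ contracted by $\varphi$ has $A\cdot\Gamma=0$, so
\begin{equation}\label{ratio}
a\,(H\cdot\Gamma)=b\,(-E\cdot\Gamma)>0.
\end{equation}
As $a>2b$, we cannot have both $H\cdot\Gamma\in\bZ$ and $-E\cdot\Gamma\leq2$.

Suppose that $\varphi(E)$ is a curve. The preimage $G$ of a general very ample divisor on $Y$ is a smooth surface in the smooth locus of $X$, and $E|_G$ is a nonzero reduced sum of contracted curves. Let $\Gamma$ be one of them. Then $H\cdot\Gamma\in\bZ$. Also $K_G\cdot\Gamma=(K_X+G)\cdot\Gamma=0$, whence $E\cdot\Gamma\geq(\Gamma^2)_G\geq-2$. This was just excluded, so $\varphi(E)$ is a point $P$.

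Let $n$ be the index of $K_Y$ at $P$, and write $nK_Y=\operatorname{div}(g)$ on a neighbourhood $Y^\circ$ of $P$. Adjoining $g^{1/n}$ gives the index one cover $\tY\to Y^\circ$, which has a single point over $P$ \cite[Definition 5.19]{KM}. Put $X^\circ=\varphi^{-1}(Y^\circ)$, and let $\pi:\tX\to X^\circ$ be the normalization in the function field of $\tY$. Since $\varphi$ is crepant, $nK_X=\operatorname{div}(g)$ on $X^\circ$. Hence $\pi$ is \'etale over the smooth locus and $K_{\tX}\sim0$. By \cite[Proposition 5.20]{KM}, $\tX$ is terminal, so $\tE$ and $\tH$ are Cartier by Lemma \ref{cartier}.

Thus $\tE$ is a reduced projective Gorenstein surface, and $\omega_{\tE}\cong\cO_{\tE}(\tE)$ is anti-ample. It is connected, being the support of a fibre of the birational morphism $\tX\to\tY$. On the normalization $S$ of any component of $\tE$ we have
\[
\tE|_S\sim K_S+\Delta,
\]
where the conductor $\Delta$ is an effective Weil divisor, supported on the curves that lie over the non-normal locus of $\tE$ \cite[Section 2]{Re}.

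The relation \eqref{ratio} pulls back to curves $\Gamma\subset S$, and now $\tH\cdot\Gamma$ is always an integer. So $-\tE\cdot\Gamma>2$ for all such curves, and Lemma \ref{surface} gives $(S,\Delta)\cong(\bP^2,0)$. As this holds for every component, $\tE$ is regular in codimension one. By Serre's criterion it is normal, and by connectedness $\tE\cong\bP^2$. Then $\cO_{\tE}(\tE)\cong\omega_{\tE}\cong\cO(-3)$. By \eqref{ratio}, the degree of $\tH|_{\tE}$ is $3b/a$. This is a positive integer less than $3/2$, so it equals $1$.
\end{proof}

\begin{proposition}\label{bound}
In Case $({\bf II})$, suppose that $A^3>54$. Then the conclusions of Lemma \ref{key} hold, $E\cdot\ell=1$, and one of the following occurs:
\begin{enumerate}[$(a)$]
\item $Z\cong\bP^2$, $A\equiv6H+2E$ and $A^3\leq72$;
\item $F\cong\bP^2$, $A\equiv9H+3E$ and $A^3\leq81$.
\end{enumerate}
\end{proposition}
\begin{proof}
By \eqref{ab} and Lemma \ref{H},
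\[
54<A^3\leq av=\frac ab\cdot\frac{dv}{E\cdot\ell},\qquad dv\in\{27,24,16\}.
\]
Hence $a>2b$, and so $a=3b$ by Lemma \ref{key}. The same inequality now forces $E\cdot\ell=1$ and $dv\neq16$. Finally $b=d$ by \eqref{ab}, and $A^3\leq3dv$.
\end{proof}

This proves all the inequalities in the Main Theorem of \cite{Lai}.

\section{Optimal examples}\label{opt}
The next two propositions complete the proof of our Main Theorem. Only the first is needed for the statement in \cite{Lai}.

\begin{proposition}\label{bundle}
In case $(a)$ of Proposition \ref{bound}, we have $X\cong\bP_{\bP^2}(\cO\oplus\cO(3))$ and $A^3=72$.
\end{proposition}
\begin{proof}
The lines of $Z$ give a net in $|H|$. No member contains $E$, by \eqref{ell} and $(H-E)\cdot\ell<0$. The net therefore cuts out on $\tE\cong\bP^2$ the complete system of lines, and so has no base point on $E$. A curve $\gamma$ with $H\cdot\gamma<0$ would lie in the base locus and hence miss $E$, giving $A\cdot\gamma=6H\cdot\gamma<0$. Thus $H$ is nef. Since $H\cdot\ell=0<A\cdot\ell$, the curves $\ell$ lie in the $K$-negative extremal ray of $X$. The contraction of this ray is then of fibre type, which means that $X'=X$.

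The composition $\tE\to E\stackrel{f}{\to}\bP^2$ is given by $|\cO(1)|$, so it is an isomorphism. The degree of $\pi$ equals that of $\tE\to E$, so $\pi$ is an isomorphism too. Hence $E$ is a Cartier divisor and a section of $f$, with $\cO_E(E)\cong\cO(-3)$. It is $f$-ample because $E\cdot\ell>0$.

The fibres of $f$ are curves, as seen in the proof of Lemma \ref{H}. Since $X$ is Cohen--Macaulay and $Z$ is smooth, $f$ is flat with Cohen--Macaulay fibres. On each fibre the Cartier divisor $E$ is ample of degree one, so the fibre is integral. Having arithmetic genus zero, it is $\bP^1$. Thus $X\cong\bP(f_*\cO_X(E))$. Restriction to $E$ gives an exact sequence
\[
0\to\cO_{\bP^2}\to f_*\cO_X(E)\to\cO_{\bP^2}(-3)\to0,
\]
which splits because $H^1(\bP^2,\cO(3))=0$. This identifies $X$. From $H^3=0$, $H^2\cdot E=1$, $H\cdot E^2=-3$ and $E^3=9$ we get $(6H+2E)^3=72$.
\end{proof}

\begin{proposition}\label{planes}
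In case $(b)$ of Proposition \ref{bound}, we have $A^3\leq243/4$.
\end{proposition}
\begin{proof}
Here $H$ is the transform of $F\cong\bP^2$. It is smooth along $\ell$, and $\ell^2=1$ on it. Let $\alpha$ and $e$ be the pull-backs of $A$ and $E$ to the minimal resolution of $H$. Then $\alpha\cdot\ell=3$ and $e\cdot\ell=1$. By Lemma \ref{key}, $\alpha\cdot e=0$ and $e^2=E^2\cdot H=-3/\deg\pi\geq-3$. Hence
\[
(3\ell+e)^2\geq12,\qquad\alpha\cdot(3\ell+e)=9.
\]
The Hodge index theorem gives $\alpha^2\leq81/12$, and $A^3=9\alpha^2\leq243/4$ by \eqref{ab}.
\end{proof}

\begin{example}
The value $54$ is attained in Case ({\bf I}) by $\bP^1\times\bP^2$. It is attained in Case ({\bf II}), with $\varphi(E)$ a curve, by the crepant resolution of $\bP(1,1,2,2)$.

For the value $243/4$, take $Y=\bP(1,1,3,4)$. Its singularities are a terminal point $\frac14(1,1,3)$ and a point $\frac13(1,1,1)$. The crepant blow-up $X$ of the latter is weak $\bQ$-Fano, with $\rho(X)=2$ and $-K_X^3=9^3/12=243/4$. If $H$ is the transform of a surface of degree one, the five toric divisors of $X$ have classes $E$, $3H+E$, $4H+E$, $H$, $H$. The nef cone is spanned by $3H+E$ and $4H+E$, and the flip across $4H+E$ leads to a $\bP^2$-bundle over $\bP^1$. So $X$ belongs to case $(b)$.
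\end{example}

\end{document}
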